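\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\R{{\mathbb R}}
\newcommand\p{\partial}
\newcommand\ot{\otimes}
\newcommand\we{\wedge}
\newcommand\op[1]{\operatorname{#1}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fp{\mathfrak{p}}
\newcommand\so{\mathfrak{so}}

\begin{document}

\title[Weyl nullity and submaximal symmetry]
{Weyl nullity and submaximal projective\\ and affine symmetry of metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kruglikov and Matveev on metrics of
non-constant curvature with the largest algebra of projective vector fields.
In dimension $n>2$ all signatures are treated by one estimate from linear
algebra, which involves only the nullity space of the projective Weyl tensor
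at a point. The sharp bounds $n^2-3n+5$, $n^2-3n+6$ and $n^2-3n+8$ correspond
to the three possible ranks of the metric on a 2-plane. The case $n=2$ and the
theorem on affine vector fields are proved as well. No classification results
and no bounds on the degree of mobility are used.
\end{abstract}

\maketitle

\section*{Introduction}

Let $g$ be a smooth metric of signature $(p,q)$ on a connected manifold $M$ of
dimension $n=p+q\ge2$, and let $\nabla$ be its Levi-Civita connection. The
{\it projective algebra\/} $\fp(g)$ consists of the vector fields whose local
flows preserve the family of unparameterized geodesics. Those that preserve
$\nabla$ itself make up the {\it affine algebra\/} $\fa(g)\subseteq\fp(g)$.
The signature is called Riemannian, Lorentzian or general according as
 $$
s=\min(p,q,2)
 $$
equals $0$, $1$ or $2$.

A metric of constant curvature has locally $n^2+2n$ independent projective
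fields. A connection that is not projectively flat has at most $3$ if $n=2$
(S.\,Lie \cite{L}, A.\,Tresse \cite{T}) and at most $n^2-2n+5$ if $n>2$
(I.\,Egorov \cite{E}). For Levi-Civita connections Egorov's bound can be
lowered. The sharp value is due to J.\,Mike\v{s} \cite{Mi} in the general
signature, and to B.\,Kruglikov and V.\,Matveev \cite{KM} in all signatures.

 \begin{theorem}[\cite{KM}]\label{Thm1}
Among the metrics of a given signature that do not have constant sectional
curvature, the largest value of $\dim\fp(g)$ is $3$ for $n=2$, and for $n>2$
it is
 \begin{itemize}
\item $n^2-3n+5$ in the Riemannian signature,
\item $n^2-3n+6$ in the Lorentzian signature,
\item $n^2-3n+8$ in each general signature.
 \end{itemize}
 \end{theorem}

The same paper settles the affine version of the problem.

 \begin{theorem}[\cite{KM}]\label{Thm2}
Among the non-flat metrics of a given signature, the largest value of
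$\dim\fa(g)$ is the number given in Theorem \ref{Thm1}, except in the
Riemannian signature with $n=3,4$, where it is $n^2-3n+6$.
 \end{theorem}

The proof in \cite{KM}, the only one known to us that covers all signatures,
estimates $\dim\fp(g)$ through the number of isometries or homotheties and the
degree of mobility, and then bounds these quantities separately. It relies on
results about the degree of mobility by Mike\v{s} and by Kiosak and Matveev
\cite{KiM}, a local form of the Kobayashi--Nagano classification \cite{KNa},
the gap theorems for conformal structures \cite{DT,KT1}, and
Kru\v{c}kovi\v{c}'s list of 3-dimensional metrics \cite{Kr}.

We replace all of these by a computation in one tangent space. Let $W$ be the
projective Weyl tensor. Its {\it nullity space\/} at $o\in M$ is
 $$
N=\{z\in T_oM:\ W(u,v)z=0\ \text{ for all }u,v\in T_oM\}.
 $$

 \begin{theorem}\label{Thm3}
Let $n>2$ and $W(o)\ne0$. Put $\nu=\dim N$, $k=n-\nu$ and
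$d=\dim(N\cap N^\perp)$. Then $k\ge2$ and
 $$
\dim\fp(g)\le n+\nu^2+\binom k2+\binom{d+1}2 .
 $$
 \end{theorem}

For $k=2$ the right hand side is $n^2-3n+5+\binom{d+1}2$, where $d$ is the
corank of $g$ on the plane $N^\perp$. This accounts for the three cases of
Theorem \ref{Thm1}:

 \begin{center}
\begin{tabular}{c||c|c|c}
plane $N^\perp$ & nondegenerate & of rank one & totally null\\
\hline
$d$ & 0 & 1 & 2\\
\hline
bound & $n^2-3n+5$ & $n^2-3n+6$ & $n^2-3n+8$
\end{tabular}
 \end{center}

\smallskip

Several ingredients come from earlier work. Bounding the isotropy by the
annihilator of $W$ is the classical method of integrability conditions, used by
Egorov \cite{E} and developed for parabolic geometries by Kruglikov and The
\cite{KT1}. It is also known that a projective field is determined by its 1-jet
at a non-flat point, see \cite{NO,KT2}. The space $N$ and its relation to the
Riemann tensor were studied by Gover and Matveev \cite[Section 3]{GM}. We
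reprove what we need of these facts. The metrics that show sharpness are those
of \cite{KM}. The new step is Proposition \ref{P}, which controls the symmetric
and skew parts of the annihilator of $W$ in terms of $N$.

We take for granted only textbook material: the basic formulae of projective
differential geometry, Beltrami's theorem and, for the examples, Cartan's
theorem on connections with parallel curvature.

\section{Isotropy and the basic estimate}\label{S1}

Our conventions are $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and
$\op{Ric}(v,w)=\op{tr}\bigl(u\mapsto R(u,v)w\bigr)$. For a symmetric bilinear
form $b$ put
 $$
\hat b(u,v)w=b(v,w)\,u-b(u,w)\,v .
 $$
The map $b\mapsto\hat b$ does not involve the metric. With
$P=\frac1{n-1}\op{Ric}$, the projective Weyl and Cotton tensors are
 $$
W=R-\hat P,\qquad C(u,v,w)=(\nabla_uP)(v,w)-(\nabla_vP)(u,w).
 $$
Let $T=W$ if $n>2$ and $T=C$ if $n=2$. The tensor $T$ is projectively
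invariant, and it vanishes identically iff $\nabla$ is projectively flat (see
e.g.\ \cite[Section 2]{GM}). By Beltrami's theorem this happens iff $g$ has
constant curvature.

Fix a point $o$ with $T(o)\ne0$, and let $V=T_oM$ and
 $$
\fh=\{A\in\mathfrak{gl}(V):\ A\cdot T(o)=0\},
 $$
where the dot denotes the natural action on tensors. Let $\fp_o\subset\fp(g)$
be the subalgebra of fields vanishing at $o$. We claim that
{\it $\xi\mapsto\nabla\xi(o)$ maps $\fp_o$ injectively into $\fh$.}
Consequently,
 \begin{equation}\label{basic}
\dim\fp(g)\le n+\dim\fh .
 \end{equation}

A field $\xi$ is projective iff for some 1-form $\phi$
 \begin{equation}\label{proj}
\nabla^2_{u,v}\xi+R(\xi,u)v=\phi(u)\,v+\phi(v)\,u ,
 \end{equation}
and then $\nabla\phi=-L_\xi P$. So the triple $(\xi,\nabla\xi,\phi)$ satisfies
a homogeneous linear ODE along every curve, and it is determined by its value
at $o$. The invariance $L_\xi T=0$ reads
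 \begin{equation}\label{LT}
\nabla_\xi T=(\nabla\xi)\cdot T,
 \end{equation}
whence $\nabla\xi(o)\in\fh$ for $\xi\in\fp_o$.

Suppose that both $\xi$ and $\nabla\xi$ vanish at $o$. Differentiating
\eqref{LT} in a direction $u\in V$ and using \eqref{proj} we get
$\phi(u)\op{Id}+u\ot\phi\in\fh$. If $\phi\ne0$ at $o$, choose $u$ with
$\phi(u)=1$. This operator is then diagonalizable with eigenvalues $1$ and $2$.
On tensors with three lower indices and at most one upper index its eigenvalues
are at most $2-3<0$, so it cannot annihilate $T(o)$. Hence $\phi$ vanishes at
$o$, so $\xi=0$ and the claim is proved.

\section{The annihilator of the Weyl tensor}\label{S2}

In this section $n>2$, all tensors are taken at $o$, and $W\ne0$. We use $g$ to
identify symmetric forms with self-adjoint operators, so that
$\hat b(u,v)w=\hat g(u,v)\,bw$. The adjoint of $A$ is denoted by $A^*$.

We begin with the description of $N$ from \cite{GM}. A vector $z$ lies in $N$
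iff
 \begin{equation}\label{null}
R(u,v)z=\hat g(u,v)y\quad\text{for some $y\in V$ and all }u,v .
 \end{equation}
Indeed, $z\in N$ means that \eqref{null} holds with $y=Pz$, and the trace of
\eqref{null} over $u$ shows that no other $y$ is possible. Pairing \eqref{null}
with $z$ gives $Pz\we z=0$. Thus all nonzero vectors of $N$ are eigenvectors of
$P$, and so $P|_N=\kappa\op{Id}$ for some $\kappa\in\R$ (take $\kappa=0$ if
$N=0$). Put
 $$
Q=R-\kappa\,\hat g .
 $$
By the above, $N=\{z:\ Q(\cdot,\cdot)z=0\}$.

The form $g(Q(u_1,u_2)u_3,u_4)$ has the symmetries of a Riemann tensor.
Therefore it vanishes as soon as one of its arguments lies in $N$, and the
vectors $Q(u,v)w$ span $N^\perp$. Since $N\ne V$, the form is nonzero. It
descends to $V/N$ and is skew in $u_1,u_2$, so $k\ge2$.

Let $A\in\fh$, and let $b=A\cdot(P-\kappa g)$, where $A$ acts on $P-\kappa g$
as on a bilinear form. Then $b$ is symmetric, and $A\cdot W=0$ becomes
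$A\cdot Q=\hat b$, that is
 \begin{multline}\label{main}
A\,Q(u,v)w-Q(Au,v)w-Q(u,Av)w-Q(u,v)Aw\\
=b(v,w)\,u-b(u,w)\,v .
 \end{multline}

 \begin{prop}\label{P}
Let $A\in\fh$. Then
 \begin{enumerate}
\item[(a)] both $A$ and $A^*$ preserve $N$;
\item[(b)] if $A=A^*$, then $A(V)\subseteq N$.
 \end{enumerate}
 \end{prop}

 \begin{proof}
(a) We may assume $N\neq0$. As $A$ annihilates $W$, it preserves $N$. Take
$0\ne u\in N$ in \eqref{main}. The left hand side vanishes, so $b(v,w)=0$ for
all $w$ and all $v\notin\R u$. Hence $b=0$. Now \eqref{main}, with arbitrary
$u$, shows that $A$ preserves the span $N^\perp$ of the values of $Q$.
Equivalently, $A^*$ preserves $N$.

(b) Let $Q_i$ be the form $g(Q(u_1,u_2)u_3,u_4)$ with $u_i$ replaced by $Au_i$,
and let $G_i$ be the form $g(\hat g(u_1,u_2)u_3,u_4)$ with $u_i$ replaced by
$bu_i$. Since $A=A^*$, equation \eqref{main} is the first of the four
identities
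 \begin{align*}
Q_4-Q_1-Q_2-Q_3&=G_3,\\
Q_3-Q_1-Q_2-Q_4&=G_4,\\
Q_2-Q_1-Q_3-Q_4&=G_1,\\
Q_1-Q_2-Q_3-Q_4&=G_2.
 \end{align*}
The other three follow from it by the permutations $(12)(34)$, $(13)(24)$,
$(14)(23)$ of the arguments, under which Riemann tensors are invariant. Writing
$g_{ij}=g(u_i,u_j)$ and $b_{ij}=b(u_i,u_j)$, we also have
 $$
G_1+G_2=b_{14}g_{23}+b_{23}g_{14}-b_{13}g_{24}-b_{24}g_{13}=G_3+G_4 .
 $$
Subtracting the first, third and fourth identities from the second gives
$4Q_3=G_4-G_3-G_1-G_2=-2G_3$. In other words,
 $$
Q(u,v)Aw=-\tfrac12\,\hat g(u,v)\,bw .
 $$
So $z=Aw$ satisfies \eqref{null} with $y=\kappa Aw-\frac12bw$, and $Aw\in N$.
 \end{proof}

It remains to count dimensions. The count is valid for any subspace
$N\subset V$, with $\nu,k,d$ defined as in Theorem \ref{Thm3}. Let $\op{Sym}_N$
be the space of self-adjoint operators with image in $N$, and $\so_N$ the space
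of skew-adjoint operators preserving $N$. The first is the symmetric square of
$N$ and has dimension $\binom{\nu+1}2$. The second is the space of 2-forms that
vanish on $N\we N^\perp\subset\Lambda^2V$.

Extend a basis of $N\cap N^\perp$ to a basis of $N$ and to a basis of
$N^\perp$, and form the $\nu k$ wedge products of a vector of the first basis
with a vector of the second. Of these, $d$ vanish, $\binom d2$ repeat others up
to sign, and the rest are independent. So
$\dim\so_N=\binom n2-\nu k+\binom{d+1}2$. As
$\binom n2-\nu k=\binom\nu2+\binom k2$, we obtain
 \begin{equation}\label{count}
\dim\op{Sym}_N+\dim\so_N=\nu^2+\binom k2+\binom{d+1}2 .
 \end{equation}

By Proposition \ref{P}, the linear map $A\mapsto A-A^*$ sends $\fh$ to $\so_N$,
and its kernel on $\fh$ lies in $\op{Sym}_N$. Therefore
 \begin{equation}\label{hbound}
\dim\fh\le\nu^2+\binom k2+\binom{d+1}2 .
 \end{equation}
Together with \eqref{basic} this proves Theorem \ref{Thm3}.

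\section{The upper bound, dimension $n>2$}\label{S3}

The three values in Theorem \ref{Thm1} can be written as
$n+(n-2)^2+1+\binom{s+1}2$. In view of \eqref{basic}, it suffices to show that
 \begin{equation}\label{goal}
\dim\fh\le(n-2)^2+1+\binom{s+1}2 .
 \end{equation}
Since $n=\nu+k$, estimate \eqref{hbound} is the same as
 $$
\dim\fh\le(n-2)^2+1+\binom{d+1}2-\Delta,\qquad
\Delta=\tfrac12(k-2)(4\nu+k-5).
 $$

Let $N\ne0$. Then $\Delta\ge0$, because $\nu\ge1$ and $k\ge2$. The space
$N\cap N^\perp$ is totally null, so $d\le\min(p,q)$. If $d\le2$, then $d\le s$
and \eqref{goal} follows. If $d>2$, then $s=2$, and $\nu,k\ge d$ gives
 $$
\Delta\ge\tfrac12(d-2)(5d-5)\ge\tfrac12(d-2)(d+3)=\binom{d+1}2-3,
 $$
which again yields \eqref{goal}.

Let $N=0$. Then $d=0$ and $\Delta=\frac12(n-2)(n-5)\ge-1$, which suffices if
$s\ge1$. For $s=0$ (where only $n=3,4$ are in question) it is enough to make
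\eqref{hbound} strict, that is, to prove $\dim\fh<\binom n2$. We may assume
that $g$ is positive definite.

Put $J_u=W(\cdot,u)u$ and $f(u)=\op{tr}(J_u^2)$. The quartic form $f$ is
invariant under $\exp\fh$. For a unit vector $u$ we have $J_uu=0$, and the
operator induced by $J_u$ on $V/\R u\simeq u^\perp$ is
 $$
\bar J_u=R(\cdot,u)u-P(u,u)\op{Id}.
 $$
It is self-adjoint and trace-free, and $f(u)=\op{tr}(\bar J_u^2)\ge0$. If $f$
were identically zero, any two planes with a common line would have the same
sectional curvature. Then all planes would, contrary to $W\ne0$. So at a
maximum point $e$ of $f$ on the unit sphere we have $\bar J_e\ne0$ and
$\ker df_e=e^\perp$.

The invariance of $f$ gives $\fh\,e\subseteq e^\perp$. Hence the subalgebra
$\fh_e=\{A\in\fh:Ae=0\}$ has codimension at most $n-1$ in $\fh$. Every
$A\in\fh_e$ preserves $\ker df_e=e^\perp$ and commutes there with $\bar J_e$.
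So $A-A^*$ is an element of $\so(e^\perp)$ commuting with $\bar J_e$. Such
elements form a proper subspace of $\so(e^\perp)$, because $\bar J_e$ has at
least two different eigenvalues. Finally, $A\mapsto A-A^*$ is injective on
$\fh$ by Proposition \ref{P}(b). Thus
 $$
\dim\fh<(n-1)+\binom{n-1}2=\binom n2 ,
 $$
and \eqref{goal} holds in all cases.

\section{The models, dimension $n>2$}\label{S4}

The same count shows that the models of \cite{KM} attain the bound, so there is
no need to list their symmetries. Each model is simply connected and
geodesically complete, and carries a parallel decomposable 2-form $\omega\ne0$
such that
 \begin{equation}\label{model}
R(u,v)=\pm\,\omega(u,v)\,\Omega,\qquad\text{where }\ g(\Omega u,v)=\omega(u,v).
 \end{equation}
Moreover, the corank of $g$ on the plane $\op{Im}\Omega$ equals $s$.

For $s=0$ take $\mathbb{S}^2\times\R^{n-2}$, with $\omega$ the area form of the
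unit sphere.

For $s\ge1$ let $h$ be a constant metric of signature $(p-1,q-1)$ on
$\R^{n-2}$. Choose a vector $Z\ne0$ in $\R^{n-2}$, taking it null if $s=2$, and
let $z=h(Z,\cdot)$ be the corresponding linear function. On
$\R^2(x,y)\times\R^{n-2}$ consider
 $$
g=2\,dx\,dy+z^2dy^2+h,\qquad \omega=dy\we dz .
 $$
With $e,e'$ denoting constant fields on $\R^{n-2}$, the only nonzero covariant
derivatives of the coordinate fields are
 $$
\nabla_{\p_y}\p_y=-z\,Z,\qquad \nabla_e\p_y=\nabla_{\p_y}e=z\,dz(e)\,\p_x .
 $$
Hence $\nabla dy=0$ and $\nabla dz=h(Z,Z)\,z\,dy\ot dy$, so $\omega$ is
parallel. The nonzero components of the curvature are
$R(e,\p_y)\p_y=-dz(e)\,Z$ and $R(e,\p_y)e'=dz(e)\,dz(e')\,\p_x$. This is
\eqref{model} with $\Omega u=dy(u)\,Z-dz(u)\,\p_x$, and $g$ has corank $s$ on
$\langle\p_x,Z\rangle$. Along a geodesic $\dot y$ is constant, the component in
$\R^{n-2}$ satisfies a linear equation, and $x$ is found by integration. So $g$
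is complete.

In all these models $\nabla R=0$. We use Cartan's theorem
\cite[Chapter VI, \S7]{KNo}: if a connected, simply connected manifold carries
a complete torsion-free connection with $\nabla R=0$, then every linear
isomorphism between tangent spaces that preserves $R$ is the differential of an
affine transformation. It gives
 $$
\dim\fa(g)\ge n+\dim\{A\in\mathfrak{gl}(V):\ A\cdot R=0\}.
 $$

Let $K=\ker\omega\subset V$, so that $K^\perp=\op{Im}\Omega$. An operator from
$\op{Sym}_K$ has image in $K$ and kills $K^\perp$, so it annihilates $R$. If
$B\in\so_K$, then $B\cdot\omega=\lambda\omega$ for some $\lambda\in\R$, because
$\dim V/K=2$. Then $B\cdot R=2\lambda R$, and since $\op{Id}\cdot R=-2R$, the
operator $B+\lambda\op{Id}$ annihilates $R$. Thus the annihilator of $R$
contains $\op{Sym}_K$, and the skew parts of its elements include all of
$\so_K$. Applying \eqref{count} to $K$, with $k=2$ and $d=s$, we get
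 \begin{equation}\label{sharp}
\dim\fp(g)\ge\dim\fa(g)\ge n+(n-2)^2+1+\binom{s+1}2 .
 \end{equation}
This proves Theorem \ref{Thm1} for $n>2$.

\section{Dimension $n=2$}\label{S5}

Here the result is classical \cite{L,T}, and we include a proof for
completeness. In a suitable basis $e_1,e_2$ of $V$ the tensor $C(o)$ is a
nonzero multiple of $(e^1\we e^2)\ot e^1$. So $\fh$ is spanned by
$H=\op{diag}(1,-2)$ and $E=e_2\ot e^1$, with $[H,E]=-3E$. By \eqref{basic},
$\dim\fp(g)\le4$.

Suppose that $\dim\fp(g)=4$. Then $\fp(g)/\fp_o\simeq V$ and $\fp_o\simeq\fh$.
Take $\eta\in\fp_o$ with $\nabla\eta(o)=H$. The derivation
$\xi\mapsto[\xi,\eta]$ of $\fp(g)$ acts as $H$ on $V$ and as $\op{ad}_H$ on
$\fh$, so its eigenvalues are $1,-2,0,-3$. The eigenvectors $\xi_1,\xi_2$ with
eigenvalues $1,-2$ are independent at $o$. They commute, since $-1$ is not an
eigenvalue. Hence in suitable coordinates centered at $o$
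 $$
\xi_1=\p_x,\qquad \xi_2=\p_y,\qquad \eta=x\,\p_x-2y\,\p_y .
 $$
The equation of unparameterized geodesics has the form
$y''=\sum_{j=0}^3c_j\,(y')^j$, and its invariance under $\xi_1,\xi_2$ makes the
$c_j$ constant. The flow $(x,y)\mapsto(tx,t^{-2}y)$ of $\eta$ multiplies $y''$
by $t^{-4}$ and $(y')^j$ by $t^{-3j}$. So all $c_j$ vanish, which contradicts
$C(o)\ne0$. Thus $\dim\fp(g)\le3$.

For sharpness in both signatures take
 $$
g=x\,(dx^2+\epsilon\,dy^2),\qquad x>0,\quad\epsilon=\pm1,
 $$
which has non-constant curvature $1/(2x^3)$. Its geodesics are the lines
$y=\op{const}$ and the solutions $x(y)$ of $2xx''=(x')^2+\epsilon$. The latter
are the graphs of the polynomials $x=\alpha y^2+\beta y+\gamma$ with
$4\alpha\gamma-\beta^2=\epsilon$. The discriminant of a binary quadratic form
is $SL_2$-invariant, so the local transformations
 $$
(x,y)\mapsto\Bigl(\frac{x}{(a_3y+a_4)^2},\ \frac{a_1y+a_2}{a_3y+a_4}\Bigr),
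\qquad a_1a_4-a_2a_3=1,
 $$
preserve both families of curves. They give three independent projective
fields, and the proof of Theorem \ref{Thm1} is complete.

\section{The affine algebra}\label{S6}

Theorem \ref{Thm2} now follows as in \cite{KM}. If $g$ does not have constant
curvature, then $\dim\fa(g)\le\dim\fp(g)$ obeys the bound of Theorem
\ref{Thm1}. For $n>2$ this bound is attained by affine fields, by
\eqref{sharp}.

If $g$ has constant curvature $\kappa\ne0$, an affine field preserves
$\op{Ric}=(n-1)\kappa\,g$, so it is a Killing field. In every signature the
largest value of $\dim\fa(g)$ for such metrics is therefore
 $$
\binom{n+1}2=n^2-3n+5-\tfrac12(n-2)(n-5).
 $$
For $n=2$ this equals $3$, so the bound of Theorem \ref{Thm1} is attained in
this dimension too. For $n\ge5$ it is at most $n^2-3n+5$. For $n=3,4$ it equals
$n^2-3n+6$, which exceeds the bound of Theorem \ref{Thm1} only in the
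Riemannian signature. This proves Theorem \ref{Thm2}.

\begin{thebibliography}{KNa}

\bibitem[DT]{DT} B.\,Doubrov, D.\,The, {\it Maximally degenerate Weyl tensors
in Riemannian and Lorentzian signatures}, Differential Geom. Appl. {\bf 34}
(2014), 25--44; arXiv:1305.3499.

\bibitem[E]{E} I.\,P.\,Egorov, {\it Collineations of projectively connected
spaces}, Dokl. Akad. Nauk SSSR {\bf 80} (1951), 709--712.

\bibitem[GM]{GM} A.\,R.\,Gover, V.\,S.\,Matveev, {\it Projectively related
metrics, Weyl nullity, and metric projectively invariant equations}, Proc.
London Math. Soc. {\bf 114} (2017), 242--292; arXiv:1507.02375.

\bibitem[KiM]{KiM} V.\,Kiosak, V.\,S.\,Matveev, {\it Proof of the projective
Lichnerowicz conjecture for pseudo-Riemannian metrics with degree of mobility
greater than two}, Comm. Math. Phys. {\bf 297} (2010), 401--426;
arXiv:0810.0994.

\bibitem[KNa]{KNa} S.\,Kobayashi, T.\,Nagano, {\it Riemannian manifolds with
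abundant isometries}, in: Differential Geometry (in honor of K.\,Yano),
Kinokuniya, Tokyo (1972), 195--219.

\bibitem[KNo]{KNo} S.\,Kobayashi, K.\,Nomizu, {\it Foundations of Differential
Geometry}, Vol.\,I, Interscience, New York (1963).

\bibitem[Kr]{Kr} G.\,I.\,Kru\v{c}kovi\v{c}, {\it Classification of
three-dimensional Riemannian spaces according to groups of motions}, Uspekhi
Mat. Nauk {\bf 9}, no.\,1 (1954), 3--40.

\bibitem[KM]{KM} B.\,Kruglikov, V.\,Matveev, {\it Submaximal metric projective
and metric affine structures}, Differential Geom. Appl. {\bf 33} (2014),
suppl., 70--80; arXiv:1304.4426.

\bibitem[KT$_1$]{KT1} B.\,Kruglikov, D.\,The, {\it The gap phenomenon in
parabolic geometries}, J. Reine Angew. Math. {\bf 723} (2017), 153--215;
arXiv:1303.1307.

\bibitem[KT$_2$]{KT2} B.\,Kruglikov, D.\,The, {\it Jet-determination of
symmetries of parabolic geometries}, Math. Ann. {\bf 371} (2018), 1575--1613;
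arXiv:1604.07149.

\bibitem[L]{L} S.\,Lie, {\it Untersuchungen \"uber geod\"atische Curven}, Math.
Ann. {\bf 20} (1882), 357--454.

\bibitem[Mi]{Mi} J.\,Mike\v{s}, {\it Estimates of orders of groups of
projective transformations of Riemannian spaces}, Math. Notes {\bf 43} (1988),
145--148.

\bibitem[NO]{NO} T.\,Nagano, T.\,Ochiai, {\it On compact Riemannian manifolds
admitting essential projective transformations}, J. Fac. Sci. Univ. Tokyo,
Sect. IA Math. {\bf 33} (1986), 233--246.

\bibitem[T]{T} A.\,Tresse, {\it D\'etermination des invariants ponctuels de
l'\'equation diff\'erentielle ordinaire du second ordre $y''=\omega(x,y,y')$},
Hirzel, Leipzig (1896).

\end{thebibliography}

\end{document}
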